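\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\AInn}{\overline{\mathrm{Inn}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\au}{\approx_{a.u}}

\title[Anomalous actions and Baire category]{A classification of anomalous actions through Baire category}
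\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gir\'on Pacheco's classification of Rokhlin anomalous actions of finite groups on UHF-stable Kirchberg and TAF algebras. A single approximation shows that every Rokhlin anomalous action has a comeagre orbit in a suitable Polish space. The classification follows because two comeagre sets must meet.
\end{abstract}
\maketitle

\section*{Introduction}

Izumi proved that two Rokhlin actions of a finite group on a unital separable C$^*$-algebra are conjugate whenever they are pointwise approximately unitarily equivalent (\cite[Theorem 3.5]{IZ1}). He went on to classify Rokhlin actions on Kirchberg algebras and on tracially AF (TAF) algebras by $K$-theory (\cite{IZ2}). The first result was extended to non-unital algebras by Nawata and by Gardella and Santiago (\cite{NA,GS}). An anomalous action, in the sense of Corey Jones (\cite{JO}), is multiplicative only up to specified unitaries, and these satisfy the cocycle identity only up to a scalar $3$-cocycle called the anomaly. Gir\'on Pacheco showed that, under a UHF-stability hypothesis, the anomaly is the only invariant that has to be added to those of Izumi.

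\begin{introtheorem}[{\cite[Theorem A]{GP}}]\label{thm:A}
Let $G$ be a finite group. Let $A$ be a Kirchberg algebra, unital or not, or a unital, simple, separable, nuclear TAF algebra. Assume that $A$ satisfies the UCT and that $A\cong A\otimes M_{|G|^\infty}$. For anomalous $G$-actions $(\alpha,u)$ and $(\beta,v)$ on $A$ with the Rokhlin property, the following are equivalent.
\begin{enumerate}[(i)]
\item They are cocycle conjugate through an automorphism inducing the identity on $K_*(A)$.
\item They have the same anomaly and $K_*(\alpha_g)=K_*(\beta_g)$ for all $g\in G$.
\end{enumerate}
\end{introtheorem}

We know of two earlier approaches. In \cite{GP} one takes model actions on $M_{|G|^\infty}$, proves an absorption theorem using the theory of strongly self-absorbing actions, and cancels the anomaly in order to apply Izumi's classification. The work closest to ours is that of Gir\'on Pacheco and Szab\'o (\cite{GPS}). They prove existence and uniqueness theorems for $G$-coherent morphisms, compare approximate Murray--von Neumann equivalence with approximate unitary equivalence for such morphisms, and use an equivariant Elliott intertwining. By showing that the $K$-groups are completely cohomologically trivial they also remove the UHF-stability hypothesis, which we do not attempt.

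The proof given here needs no model action, no uniqueness theorem for equivariant maps and no equivariant intertwining, and it does not use the classification of Rokhlin group actions. Its dynamical part is the following statement.

\begin{introtheorem}\label{thm:B}
Let $G$ be a finite group and $A$ a separable C$^*$-algebra such that
\begin{equation}\label{eq:star}
A\text{ is unital, or }A\text{ lies in the norm closure of }GL(M(A)).\tag{$*$}
\end{equation}
Let $(\alpha,u)$ and $(\beta,v)$ be anomalous $G$-actions on $A$ with the Rokhlin property and the same anomaly. If $\alpha_g$ is approximately unitarily equivalent to $\beta_g$ for every $g\in G$, then $(\alpha,u)$ and $(\beta,v)$ are cocycle conjugate through an approximately inner automorphism.
\end{introtheorem}

The results of \cite{GPS} already treat algebras that are unital, stable or of almost stable rank one, so our contribution is the argument. The comparison of two anomalous actions is solved by an explicit formula after inducing to $C(G,A)$, and Rokhlin projections bring this solution approximately back to $A$. The formula depends continuously on the two actions and is trivial when they agree. This is exactly what a standard criterion requires for an orbit to be comeagre, and Theorem \ref{thm:B} follows. To deduce Theorem \ref{thm:A} we average over $G$ in $KK(A,A)$; UHF-stability serves only to divide by $|G|$.

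Several ingredients are borrowed. Gluing the automorphisms $\beta_k\alpha_k^{-1}$ along Rokhlin projections is the idea behind \cite[Theorem 3.5]{IZ1} and the existence theorem of \cite{GS}, and our formula for the accompanying unitaries is a non-commutative form of the homotopy in Shapiro's lemma. The view of the Rokhlin property as a map $C(G,A)\to A_\infty$ is that of Barlak and Szab\'o (\cite{BS}), and a condition like \eqref{eq:star} is used to produce unitaries in \cite{NA}. The criterion for comeagre orbits comes from descriptive set theory (see \cite[Section 3]{KR}). Phillips showed that the Rokhlin property is generic for actions of $G$ on unital separable $M_{|G|^\infty}$-stable algebras (\cite[Theorem 5.17]{PH2}); here it is a single orbit that is shown to be generic.

Section \ref{sec:prelim} fixes notation and states the non-equivariant classification results that we quote. The formula is in Section \ref{sec:induced} and the approximation in Section \ref{sec:approx}. Both theorems are proved in Section \ref{sec:class}. In Section \ref{sec:app} we recover the classification of \cite{GP} on the Razak--Jacelon algebra.

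\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a finite group, $A$ is a separable C$^*$-algebra and $\U$ is the unitary group of its multiplier algebra $M(A)$. We give $\Aut(A)$ the point-norm topology and $\U$ the strict topology, in which $s_n\to s$ if and only if $s_na\to sa$ for all $a\in A$. Both are Polish groups. Automorphisms are extended to $M(A)$ without change of notation. The maps $s\mapsto\Ad(s)$ and $(\theta,s)\mapsto\theta(s)$ are continuous, the latter because $\theta(s)a=\theta(s\theta^{-1}(a))$. The closure of $\Ad(\U)$ is the normal subgroup $\AInn(A)$ of approximately inner automorphisms. We write $\theta\au\sigma$ when $\theta\sigma^{-1}\in\AInn(A)$.

\begin{definition}
An \emph{anomalous action} of $G$ on $A$ with \emph{anomaly} $\omega\in Z^3(G,\T)$, or a \emph{$(G,\omega)$ action}, is a pair of maps $\alpha:G\to\Aut(A)$ and $u:G\times G\to\U$ satisfying, for all $g,h,k\in G$,
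\begin{align}
\alpha_g\alpha_h&=\Ad(u_{g,h})\alpha_{gh},\label{eq:mult}\\
\alpha_g(u_{h,k})u_{g,hk}&=\omega_{g,h,k}\,u_{g,h}u_{gh,k}.\label{eq:anom}
\end{align}
\end{definition}

Given $s\in\U^G$ and $\theta\in\Aut(A)$, put
\begin{gather*}
\alpha^s_g=\Ad(s_g)\alpha_g,\qquad u^s_{g,h}=s_g\alpha_g(s_h)u_{g,h}s_{gh}^*,\\
(\theta,s)\cdot(\alpha,u)=\big(\theta\alpha^s\theta^{-1},\theta(u^s)\big).
\end{gather*}
The last pair is again a $(G,\omega)$ action, and we say that $(\alpha,u)$ is \emph{cocycle conjugate} to it \emph{through} $\theta$. With the product topology and the multiplication $(\theta,s)(\sigma,t)=(\theta\sigma,\sigma^{-1}(s)t)$, the set $\Aut(A)\times\U^G$ is a Polish group. The formula above is a continuous action of this group on the set of $(G,\omega)$ actions, which is closed in $\Aut(A)^G\times\U^{G\times G}$. We will work with the closed subgroup
\[
H=\AInn(A)\times\U^G.
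\]
For a $(G,\omega)$ action $(\beta,v)$, let $X(\beta,v)$ be the set of $(G,\omega)$ actions $(\alpha,u)$ with $\alpha_g\au\beta_g$ for all $g\in G$. As $\AInn(A)$ is closed and normal, $X(\beta,v)$ is closed and $H$-invariant. In particular it is a Polish space.

Write $A_\infty=\ell^\infty(A)/c_0(A)$, an ideal of $M(A)_\infty$ that contains $A$ as the constant sequences. Let $F(A)$ be the quotient of $A_\infty\cap A'$ by the two-sided annihilator of $A$. Automorphisms of $A$ act termwise on all of these algebras.

\begin{definition}
An anomalous action $(\beta,v)$ has the \emph{Rokhlin property} if there are projections $p_k\in F(A)$, $k\in G$, with sum $1$ and with $\beta_g(p_k)=p_{gk}$ for all $g,k\in G$.
\end{definition}

\begin{remark}\label{rem:star}
Condition \eqref{eq:star} clearly holds when $A$ has stable rank one. It also holds when $A=A_0\otimes\mathbb{K}$ is stable. Indeed, let $a\in A_0\otimes M_n$ and let $t\in\U$ exchange the first $n$ basis vectors with the next $n$. Then $(ta)^2=0$, so $a+\varepsilon t^*=t^*(ta+\varepsilon)$ is invertible for all $\varepsilon>0$. A Kirchberg algebra is unital or stable (\cite{ZH}), so every algebra in Theorem \ref{thm:A} satisfies \eqref{eq:star}.
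\end{remark}

Finally, we recall the classification of automorphisms of an algebra $A$ as in Theorem \ref{thm:A}. In the Kirchberg case let $R$ be the ring $KK(A,A)$, with products written in the order of composition. In the TAF case let $R$ be the image of this ring in the endomorphisms of the total $K$-theory $\underline{K}(A)$. In both cases $R$ acts on $K_*(A)=K_0(A)\oplus K_1(A)$, and there is a multiplicative map $\theta\mapsto[\theta]$ from $\Aut(A)$ to $R$ that sends inner automorphisms to $1$.

\begin{theorem}\label{thm:known}
Let $A$ be as in Theorem \ref{thm:A} and let $\kappa\in R$.
\begin{enumerate}[(i)]
\item If $\kappa$ acts bijectively on $K_*(A)$, then $\kappa$ is invertible.
\item If $\kappa$ acts as the identity on $K_*(A)$, then $\kappa=[\theta]$ for some $\theta\in\Aut(A)$.
\item If $\theta,\sigma\in\Aut(A)$ and $[\theta]=[\sigma]$, then $\theta\au\sigma$.
\end{enumerate}
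\end{theorem}

Part (i) is \cite[Proposition 7.3]{RS}. Given (i), parts (ii) and (iii) for Kirchberg algebras are the Kirchberg--Phillips theorem (\cite{PH1}; see \cite[Theorem C]{GA} for both the unital and the stable case). For TAF algebras they are the existence and uniqueness theorems of Lin and Dadarlat (\cite{LI,DA}).\footnote{By the main theorem of \cite{DA}, a class in $KK(A,A)$ that preserves the order and unit of $K_0(A)$ agrees on $\underline{K}(A)$ with a unital endomorphism, unique up to approximate unitary equivalence. As usual, one applies this to $\kappa$ and $\kappa^{-1}$ and obtains an automorphism from \cite[Corollary 2.3.4]{RO}.}

\section{Induced actions}\label{sec:induced}

Fix a $(G,\omega)$ action $(\beta,v)$ on $A$. Let $B=C(G,A)$, so that $M(B)=C(G,M(A))$, and regard elements of $M(A)$ as constant functions. Then $(\beta,v)$ extends to a $(G,\omega)$ action on $B$ by
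\[
\beta_g(f)(gk)=\beta_g(f(k)),\qquad f\in B,\quad g,k\in G.
\]
Every other $(G,\omega)$ action on $A$ embeds into a perturbation of this extension.

\begin{lemma}\label{lem:formula}
Let $(\alpha,u)$ be a $(G,\omega)$ action on $A$ and put $\gamma_k=\beta_k\alpha_k^{-1}$. Define a $^*$-homomorphism $\varphi:M(A)\to M(B)$ and unitaries $c_g\in M(B)$ by
\begin{equation}\label{eq:formula}
\varphi(a)(k)=\gamma_k(a),\qquad c_g(gk)=\gamma_{gk}(u_{g,k})v_{g,k}^*.
\end{equation}
Then $\beta^c_g\varphi=\varphi\alpha_g$ and $v^c_{g,h}=\varphi(u_{g,h})$ for all $g,h\in G$.
\end{lemma}

\begin{proof}
We evaluate the first identity at $gk$. By \eqref{eq:mult} for $\beta$ and then for $\alpha$,
\begin{align*}
\Ad(c_g(gk))\beta_g\gamma_k&=\Ad(\gamma_{gk}(u_{g,k}))\beta_{gk}\alpha_k^{-1}\\
&=\gamma_{gk}\Ad(u_{g,k})\alpha_{gk}\alpha_k^{-1}=\gamma_{gk}\alpha_g.
\end{align*}
We evaluate the second at $ghk$, writing $\gamma=\gamma_{ghk}$. Using the first identity, and then \eqref{eq:anom} for both actions,
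\begin{align*}
v^c_{g,h}(ghk)
&=c_g(ghk)\,\beta_g\gamma_{hk}(u_{h,k})\,\beta_g(v_{h,k})^*\,v_{g,h}\,c_{gh}(ghk)^*\\
&=\gamma\alpha_g(u_{h,k})\,c_g(ghk)\,\beta_g(v_{h,k})^*\,v_{g,h}\,c_{gh}(ghk)^*\\
&=\gamma\big(\alpha_g(u_{h,k})u_{g,hk}\big)\,\big(\beta_g(v_{h,k})v_{g,hk}\big)^*\,v_{g,h}v_{gh,k}\,\gamma(u_{gh,k})^*\\
&=\omega_{g,h,k}\,\overline{\omega_{g,h,k}}\;\gamma(u_{g,h}u_{gh,k})\,\gamma(u_{gh,k})^*\\
&=\gamma(u_{g,h}).\qedhere
\end{align*}
\end{proof}

\section{Approximation of anomalous actions}\label{sec:approx}

In this section we assume that $A$ satisfies \eqref{eq:star} and that $(\beta,v)$ has the Rokhlin property. Lift the Rokhlin projections to elements $e_k\in A_\infty\cap A'$. For $a\in A$ we have
\[
e_k^*a=e_ka,\quad e_ke_la=\delta_{k,l}e_ka,\quad \sum_{k}e_ka=a,\quad \beta_g(e_k)a=e_{gk}a.
\]
Hence
\[
\psi:B\to A_\infty,\qquad \psi(f)=\sum_{k\in G}f(k)e_k,
\]
is a $^*$-homomorphism that restricts to the identity on $A$, commutes with each $\beta_g$, and satisfies $\psi(df)=d\psi(f)$ for $d\in M(A)$. The next lemma lets us apply $\psi$ to expressions involving unitaries of $M(B)$. For unital $A$ it only says that the unitary $\psi(m)$ lifts to a sequence of unitaries.

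\begin{lemma}\label{lem:lift}
For every unitary $m\in M(B)$ there is a sequence in $\U$ whose class $\hat m\in M(A)_\infty$ satisfies
\begin{equation}\label{eq:lift}
\psi(mf)=\hat m\psi(f),\qquad \psi(fm)=\psi(f)\hat m,\qquad f\in B.
\end{equation}
The same identities hold for the pairs $(m^*,\hat m^*)$ and $(\beta_g(m),\beta_g(\hat m))$.
\end{lemma}

\begin{proof}
Put $b=\sum_km(k)e_k\in A_\infty$. The relations above give $b\psi(f)=\psi(mf)$ and $b^*\psi(f)=\psi(m^*f)$. Thus $b^*b\psi(f)=\psi(f)$, and so $|b|\psi(f)=\psi(f)$. We may represent $b$ by a bounded sequence of invertible elements $b_n\in M(A)$: if $A$ is unital this is because $b=\psi(m)$ is unitary, and otherwise it follows from \eqref{eq:star}. Let $\hat m$ be the class of $(b_n|b_n|^{-1})_n$. Then
\[
\hat m\psi(f)=\hat m|b|\psi(f)=b\psi(f)=\psi(mf).
\]
Replacing $f$ by $m^*f$ gives $\hat m^*\psi(f)=\psi(m^*f)$. The remaining identities follow by taking adjoints and by applying $\beta_g$.
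\end{proof}

\begin{proposition}\label{prop:approx}
Put $x=(\beta,v)$ and $X=X(\beta,v)$. Then $H\cdot x$ is dense in $X$, and $\overline{V\cdot x}$ is a neighbourhood of $x$ in $X$ for every neighbourhood $V$ of the identity in $H$.
\end{proposition}

\begin{proof}
For a non-empty finite set $E\subset A$ and $r>0$, let $V_{E,r}$ consist of those $(\theta,s)\in H$ with $\|\theta(a)-a\|<r$ and $\|s_ga-a\|<r$ for all $a\in E$ and $g\in G$. These sets form a neighbourhood basis of the identity. For $y=(\alpha,u)\in X$, let $\varphi$ and $c$ be given by \eqref{eq:formula} and put
\[
\delta_E(y)=\max\big\{\|\varphi(a)-a\|,\ \|c_ga-a\| : a\in E,\ g\in G\big\}.
\]
By \eqref{eq:formula}, the function $\delta_E$ is continuous on $X$ and $\delta_E(x)=0$. Both assertions therefore follow, the first by taking $r$ large, from the implication
\begin{equation}\label{eq:claim}
\delta_E(y)<r\quad\Longrightarrow\quad y\in\overline{V_{E,r}\cdot x}.
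\end{equation}

To prove it, take a finite set $F\subset A$ containing $E$ and $0<\varepsilon<r-\delta_E(y)$. Each $\gamma_k$ is approximately inner, so there is a unitary $w\in M(B)$ with $\|waw^*-\varphi(a)\|<\varepsilon$ for all $a$ in $F\cup\bigcup_g\alpha_g(F)\cup\bigcup_{g,h}u_{g,h}F$. By Lemma \ref{lem:formula}, for all $g,h\in G$,
\begin{equation}\label{eq:ineq}
\begin{aligned}
\|\beta^c_g(waw^*)-w\alpha_g(a)w^*\|&<2\varepsilon, &\quad& a\in F,\\
\|v^c_{g,h}waw^*-wu_{g,h}aw^*\|&<2\varepsilon, && a\in F,\\
\|waw^*-a\|<r,\qquad \|c_ga-a\|&<r, && a\in E.
\end{aligned}
\end{equation}
Apply the contraction $\psi$ to the elements of $B$ inside these norms. By Lemma \ref{lem:lift}, the effect is to replace $w$ by $\hat w$ and each $c_g$ by $\hat c_g$. We obtain finitely many strict inequalities in $A_\infty$, and they all hold at any sufficiently large coordinate. So there are $z\in\U$ and $s\in\U^G$ satisfying \eqref{eq:ineq} in place of $w$ and $c$.

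The last line of \eqref{eq:ineq} now says that $(\Ad(z^*),s)\in V_{E,r}$. The first two, after conjugation by $z^*$, say that $(\alpha',u')=(\Ad(z^*),s)\cdot x$ satisfies
\[
\|\alpha'_g(a)-\alpha_g(a)\|<2\varepsilon,\qquad \|u'_{g,h}a-u_{g,h}a\|<2\varepsilon
\]
for $a\in F$ and $g,h\in G$. As $F$ is arbitrarily large and $\varepsilon$ is arbitrarily small, \eqref{eq:claim} follows.
\end{proof}

\section{Classification}\label{sec:class}

We begin with the criterion for comeagre orbits. It is well known (cf.\ \cite[Section 3]{KR}), and we include the proof. We use the Lusin--Sierpi\'nski theorem (\cite[Theorem 21.6]{KE}): the image of a continuous map between Polish spaces has the Baire property. Thus both the image and its complement differ from open sets by meagre sets.

\begin{lemma}\label{lem:baire}
Let a Polish group $H$ act continuously on a Polish space $X$. Suppose that $x\in X$ has dense orbit and that $\overline{V\cdot x}$ has non-empty interior for every neighbourhood $V$ of the identity. Then $H\cdot x$ is comeagre.
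\end{lemma}

\begin{proof}
Let $\pi:H\to X$ be the map $\eta\mapsto\eta\cdot x$. If $C\subset X$ is closed and nowhere dense, then so is $\pi^{-1}(C)$, because $\eta V\subset\pi^{-1}(C)$ implies $\overline{V\cdot x}\subset\eta^{-1}\cdot C$. Hence preimages of meagre sets are meagre. Choose an open set $W$ that differs from $X\setminus\pi(H)$ by a meagre set. Then $W\cap\pi(H)$ is meagre, so its preimage $\pi^{-1}(W)$ is both meagre and open in $H$. By Baire's theorem it is empty. As $\pi(H)$ is dense, $W$ is empty, and so $X\setminus\pi(H)$ is meagre.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The hypotheses say that $X(\alpha,u)=X(\beta,v)$. By Proposition \ref{prop:approx} and Lemma \ref{lem:baire}, the $H$-orbits of $(\alpha,u)$ and of $(\beta,v)$ are both comeagre in this non-empty Polish space. They therefore meet, and so they coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
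Cocycle conjugacy preserves the anomaly and inner automorphisms act trivially on $K$-theory, so (i) implies (ii).

Assume (ii). By \eqref{eq:mult}, the maps $g\mapsto[\alpha_g]$ and $g\mapsto[\beta_g]$ are homomorphisms from $G$ to the invertible elements of $R$. Since $A\cong A\otimes M_{|G|^\infty}$, multiplication by $|G|$ is bijective on $K_*(A)$. By Theorem \ref{thm:known}(i) the central element $|G|$ is invertible in $R$, and we may form
\[
\kappa=\frac{1}{|G|}\sum_{k\in G}[\beta_k][\alpha_k]^{-1}\in R.
\]
For $g\in G$ we have
\[
[\beta_g]\,\kappa\,[\alpha_g]^{-1}=\frac{1}{|G|}\sum_{k\in G}[\beta_{gk}][\alpha_{gk}]^{-1}=\kappa.
\]
Each $[\beta_k][\alpha_k]^{-1}$ acts as the identity on $K_*(A)$, hence so does $\kappa$. By Theorem \ref{thm:known}(ii), $\kappa=[\sigma]$ for an automorphism $\sigma$, and $K_*(\sigma)=\id$. Then $[\sigma\alpha_g\sigma^{-1}]=[\beta_g]$, so $\sigma\alpha_g\sigma^{-1}\au\beta_g$ for all $g\in G$ by Theorem \ref{thm:known}(iii).

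The anomalous action $(\sigma\alpha\sigma^{-1},\sigma(u))$ has the Rokhlin property and the same anomaly as $(\beta,v)$. By Remark \ref{rem:star} and Theorem \ref{thm:B}, it is cocycle conjugate to $(\beta,v)$ through some $\theta\in\AInn(A)$. Thus $(\alpha,u)$ is cocycle conjugate to $(\beta,v)$ through $\theta\sigma$, which induces the identity on $K_*(A)$.
\end{proof}

\section{Applications}\label{sec:app}

Theorem \ref{thm:B} applies to any algebra satisfying \eqref{eq:star} whose automorphisms are understood up to approximate unitary equivalence. In particular it gives the classification on the Razak--Jacelon algebra $\W$.

\begin{corollary}[{\cite[Theorem B]{GP}}]
The anomaly is a complete invariant for cocycle conjugacy of Rokhlin anomalous actions of a finite group on $\W$.
\end{corollary}

\begin{proof}
The algebra $\W$ is separable and has stable rank one, and all of its automorphisms are approximately inner (see \cite{JA}). Hence Theorem \ref{thm:B} applies to any two Rokhlin anomalous actions on $\W$ with the same anomaly.
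\end{proof}

\end{document}
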